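\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\A}{\mathbf{A}}
\newcommand{\G}{\mathbf{G}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Sm}{\mathbf{Sm}}
\newcommand{\Cor}{\mathbf{Cor}}
\newcommand{\lCor}{\mathbf{lCor}}
\newcommand{\DM}{\mathcal{DM}^{\mathrm{eff}}(k,\Z)}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ol}{\overline}
\newcommand{\fr}[1]{\langle #1\rangle}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\CH}{CH}
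\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{nota}[lemma]{Notation}
\numberwithin{equation}{section}
\title{Motivic integral $p$-adic cohomology via Milnor $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Merici's theorem that Voevodsky's effective motives carry an integral $p$-adic cohomology comparing with log crystalline and rigid cohomology. We view the log de Rham--Witt complex as a module over Milnor $K$-theory, and invert the comparison map by a formula built from the diagonal and a Noether normalization. The comparison with a normal crossings compactification needs neither resolution of singularities nor projectivity.
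\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a perfect field $k$ of characteristic $p>0$, and put $W=W(k)$ and $K=W[1/p]$. One might ask three things of a cohomology theory $\Sm(k)\to\cD(W)^{op}$:
\begin{enumerate}[label=(\roman*)]
\item\label{i} that it become rigid cohomology when $p$ is inverted;
\item\label{ii} that its values be perfect complexes over $W$;
\item that it descend along finite \'etale Galois covers.
\end{enumerate}
By a theorem of Abe and Crew \cite{AC}, no theory does all three. For the first two there is a natural candidate. By a \emph{pair} $P=(\ol X,D)$ we mean a scheme $\ol X\in\Sm(k)$ with a strict normal crossings divisor $D$. We call $P$ a \emph{smooth partial compactification} of $P^\circ=\ol X-D$, and a \emph{smooth compactification} (or a \emph{proper} pair) if $\ol X$ is proper. The candidate assigns to $X$ the log crystalline cohomology $R\Gamma_{\crys}(P)$ of a smooth compactification.

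Ertl, Shiho and Sprang \cite{ESS}, extending work of Mokrane, made this into a functor of $X$ by assuming resolution of singularities and weak factorization. Merici \cite[Theorems 1.1 and 1.2]{Mer} constructed, with no such hypothesis, a functor on effective motives that maps to log crystalline and to rigid cohomology, and proved that under resolution of singularities it computes the candidate. We give a short proof of both of his theorems, in the following stronger form.

\begin{thm}\label{thm:main}
There is a colimit-preserving functor
\[
R\Gamma_p\colon\DM\to\cD(W)^{op}
\]
such that the cohomology theory $R\Gamma_p(X):=R\Gamma_p(M(X))$ has the following properties.
\begin{enumerate}
\item There are maps $\rho_P\colon R\Gamma_p(P^\circ)\to R\Gamma_{\crys}(P)$, natural in the pair $P$. In particular, there is a natural map $R\Gamma_p(X)\to R\Gamma_{\crys}(X)$, and it factors through $R\Gamma_{\crys}(P)$ for each smooth partial compactification $P$ of $X$.
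\item If $P$ is proper, then $\rho_P$ is an equivalence.
\item For every $X\in\Sm(k)$ there is a canonical isomorphism
\[
R\Gamma_p(X)[1/p]\simeq R\Gamma_{\rig}(X/K)
\]
in the derived category of $K$, functorial in $X$.
\end{enumerate}
\end{thm}

Nisnevich descent, the projective bundle decomposition and the Gysin triangles are inherited from $\DM$. By (2), the log crystalline cohomology of a proper pair $P$ depends only on $P^\circ$, and does so functorially. Resolution of singularities serves only to produce compactifications:

\begin{thm}\label{thm:finite}
If $X$ has a smooth compactification, then $R\Gamma_p(X)$ is a perfect complex. If $k$ satisfies resolution of singularities as in Notation \ref{nota:RS}, this holds for all $X\in\Sm(k)$, so that $R\Gamma_p$ satisfies \ref{i} and \ref{ii}.
\end{thm}

The closest earlier work without resolution is that of Annala, Hoyois and Iwasa \cite{AHI}. They construct an $\A^1$-invariant motivic spectrum with the analogue of (3), and of (2) for projective $\ol X$. Their proof rests on Atiyah duality for non-$\A^1$-invariant motivic spectra, hence on Tang's Gysin maps \cite{Tang}, and on the cyclotomic trace. Park \cite{Park} carries out that argument in logarithmic motivic homotopy theory, again for projective pairs. The tame de Rham--Witt cohomology of \cite{MRS} is another construction; its comparison with log crystalline cohomology assumes resolution.

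Here is an outline of our argument. We work with complexes of sheaves with transfers on the category of pairs. Among them $\DM$ is the image of a localization $L$. The map $\dlog$ makes the log de Rham--Witt complex $E$ an algebra over Milnor $K$-theory $A=\bigoplus_q\cK_q[-q]$, which lies in $\DM$. We set
\[
R\Gamma_p(M)=\map_A\bigl(L(A\otimes M),E\bigr).
\]
Then (1) is the Yoneda lemma. The heart of the matter is (2) for a smooth proper $Y$ of dimension $n$, with empty boundary. The diagonal has a class $\delta$ in $H^n(Y\times Y,\cK_n)$. Chow's lemma and Noether normalization give a finite correspondence $\alpha$ from $\P^n$ to $Y$ that is birational onto $Y$. Modulo $p$, the inverse of $\rho_Y$ is as follows: multiply by $\delta$, pull back along $\alpha$, and take the top coefficient in the projective bundle formula for $\P^n$. Checking this takes a few lines (Proposition \ref{prop:proper}). A deformation to the normal cone then adds the boundary one divisor at a time, and (3) follows by alterations.

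Thus the construction and comparison of Gysin maps, on which \cite{Mer}, \cite{AHI} and \cite{Park} all depend, is replaced by the single correspondence $\alpha$. We use no theorem about log motives, no reciprocity, no non-$\A^1$-invariant spectra, no duality theorem for motives and no cyclotomic trace. The results we quote are listed in Section \ref{sec:rec}.

Several ideas are borrowed. Mapping motives, viewed as sheaves on pairs, into the log de Rham--Witt complex is Merici's idea, and so is the route to rigid cohomology. Working with modules over an $\A^1$-invariant ring, and explaining (2) by duality, comes from the $\A^1$-colocalization of \cite{AHI}; our $\alpha$ and $\delta$ play the roles of unit and counit. The correspondences between pairs and the deformation over $(\P^1,\infty)$ are modelled on \cite[\S2.1 and Theorem 7.5.4]{BPO}. We do not compare our functor with Merici's on varieties without a smooth compactification, and we do not treat his further results on representability in log motives, tame descent and the K\"unneth formula.

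\begin{nota}
Objects of $\Sm(k)$ are smooth, separated and of finite type, and are regarded as pairs with empty divisor. A morphism of pairs $P\to P'$ is a morphism $\ol X\to\ol X'$ taking $P^\circ$ into $P'^\circ$. We put $P\times P'=(\ol X\times\ol X',\,D\times\ol X'+\ol X\times D')$ and write $j\colon P^\circ\to\ol X$ for the inclusion. Mapping spectra are denoted by $\map$.
\end{nota}

\section{Recollections}\label{sec:rec}

\subsection{Recollections on Voevodsky motives}
Let $\Cor$ be the category of finite correspondences over $k$. Inside the derived $\infty$-category of additive presheaves on $\Cor$, the subcategory $\DM$ consists of the $\A^1$-invariant complexes that take elementary Nisnevich squares to cartesian squares. For $Z\subset X$ closed, let $M_Z(X)$ be the cofiber of $M(X-Z)\to M(X)$.

\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} If $U\to X\leftarrow U'$ defines an elementary Nisnevich square, then
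\[
0\to\Z_{\tr}(U\times_XU')\to\Z_{\tr}(U)\oplus\Z_{\tr}(U')\to\Z_{\tr}(X)\to0
\]
is exact on Nisnevich stalks \cite[Proposition 4.3.9]{SV00}.

\item\label{M2} Let $Z\subset X$ be smooth and closed of codimension $r$. Let $B$ be the blow-up of $X\times\A^1$ along $Z\times0$, with exceptional divisor $Q$. The strict transform of $Z\times\A^1$ is a copy of $Z\times\A^1$ and meets $Q$ in a copy of $Z$. The inclusions of the fiber over $1$ and of $Q$ induce equivalences
\[
M_Z(X)\xrightarrow{\sim}M_{Z\times\A^1}(B)\xleftarrow{\sim}M_Z(Q)
\]
\cite[\S3, Proposition 2.24]{MV}. Also $M_Z(X)\simeq M(Z)(r)[2r]$ \cite[Theorem 15.15]{MVW}.

\item\label{M3} If $F\in\DM$ is $\Q$-linear and $X_\bullet\to X$ is a proper hypercover with all terms in $\Sm(k)$, then $F(X)\simeq\lim F(X_\bullet)$. This is \cite[Theorems 14.3.4 and 16.1.4]{CD} combined with cancellation \cite{Voe}.
\end{enumerate}

\subsection{Recollections on Milnor \texorpdfstring{$K$}{K}-sheaves}
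Let $\cK_q$ be the unramified Milnor $K$-sheaf on $\Sm(k)$. For \ref{K1} and \ref{K2} see \cite{Rost}, \cite{Deg} and \cite[Lecture 24]{MVW}.

\begin{enumerate}[label=(K\arabic*)]
\item\label{K1} The $\cK_q$ are Nisnevich sheaves with transfers, and their external products commute with transfers. Their Zariski and Nisnevich cohomologies agree, are $\A^1$-invariant, and are computed by the Gersten complex. For a smooth divisor $Z\subset X$ this gives a long exact sequence
\[
\cdots\to H^i(X,\cK_q)\to H^i(X-Z,\cK_q)\xrightarrow{\partial}H^i(Z,\cK_{q-1})\to\cdots,
\]
where $\partial$ is the tame symbol for $i=0$.

\item\label{K2} One has $H^q(X,\cK_q)=\CH^q(X)$, compatibly with products up to sign. If $Z$ is closed of pure codimension $q$, then $H^q_Z(X,\cK_q)$ is free on the classes $\cl(Z_i)$ of its components, and flat or transversal pullback is the usual pullback of cycles. If $Z$ is smooth with equations $f_1,\dots,f_q$, then $\cl(Z)$ is, up to sign, the \v Cech class of the symbol $\{f_1,\dots,f_q\}$.

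\item\label{K3} The stalks of $\cK_q$ are generated by symbols of units, also when the residue field is finite \cite[Proposition 10 and Theorem 13]{Kerz}.
\end{enumerate}

\subsection{Recollections on de Rham--Witt and rigid cohomology}
For a pair $P$, let $W_m\Omega^\bullet_P$ be the log de Rham--Witt complex on $\ol X$, and $W\Omega_P^\bullet=\lim_mW_m\Omega_P^\bullet$. For $m=1$ it is $\Omega^\bullet_P=\Omega^\bullet_{\ol X}(\log D)$. We write $\dlog t=d[t]/[t]$. For \ref{W1} and \ref{W2} see \cite[Chapter I]{Ill}, \cite[\S4]{HK} and \cite{Mat}.

\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} $W_m\Omega_P^\bullet$ is the subalgebra of $j_*W_m\Omega^\bullet_{P^\circ}$ generated by $W_m\Omega^\bullet_{\ol X}$ and the forms $\dlog t_i$, where the $t_i$ are local equations of the components of $D$. Restriction to a dense open subset is injective. The groups $W\Omega^q(X)$ are torsion free. Over a function field, $\dlog$ satisfies the Steinberg relation \cite[\S2]{BK}.

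\item\label{W2} The $W_m\Omega_P^q$ are \'etale sheaves with no higher cohomology on affines, where the transition maps are surjective. Naturally in $P$,
\[
R\Gamma_{\crys}(P)=R\lim_mR\Gamma(\ol X,W_m\Omega_P^\bullet)=R\Gamma_{\Nis}(\ol X,W\Omega_P^\bullet).
\]
The projection $W\Omega_P^\bullet/p\to\Omega_P^\bullet$ is a quasi-isomorphism.

\item\label{W3} On $\Sm(k)$, the sheaves $W_m\Omega^q$ have transfers, compatibly with the transition maps (\cite{CR}, \cite[Appendix B]{KSY}, \cite[Lemma 7.7]{RS}). Hence so does $W\Omega^q$.

\item\label{W4} By de Jong's theorem, each $X\in\Sm(k)$ admits a split simplicial proper pair $P_\bullet$ for which $P_\bullet^\circ\to X$ is a proper hypercover. We use those constructed in \cite[\S9]{Nak}. Any two are dominated by a third, and every morphism in $\Sm(k)$ lifts to a morphism between such hypercovers. There is a canonical isomorphism $R\Gamma_{\rig}(X/K)\simeq(\lim R\Gamma_{\crys}(P_\bullet))[1/p]$, compatible with these morphisms \cite[\S11, in particular Corollary 11.7]{Nak}.
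\end{enumerate}

We also use the K\"unneth formula for log de Rham cohomology over $k$, which one reads off from affine covers. The cohomology of $(\P^1,\infty)$ is $k$, and that of $\P^n$ has as a basis the powers $1,c,\dots,c^n$ of the hyperplane class.

\section{Complements on transfers}\label{sec:transfers}

In this section we construct the map of algebras $A\to E$.

\begin{defn}
Let $P=(\ol X,D)$ and $P'=(\ol X',D')$ be pairs. A scheme $T$ over $\ol X\times\ol X'$ is \emph{monomial} if, at each point of $T$, every local equation of a component of $D'$ is a unit times a monomial in local equations of the components of $D$. An element of $\Cor(\ol X,\ol X')$ is \emph{admissible} if its support lies in the image of a monomial scheme that is finite over $\ol X$.
\end{defn}

Sums, composites and products of admissible correspondences are admissible: use $T\sqcup T'$, $T\times_{\ol X'}T'$ and $T\times T'$. So they form an additive symmetric monoidal category $\lCor$, whose objects are the pairs. It contains the morphisms of pairs, because regular local rings are factorial, and it contains $\Cor$ as a full subcategory. An admissible correspondence restricts to a finite correspondence from $P^\circ$ to $P'^\circ$. Thus $P\mapsto P^\circ$ is a retraction $\lCor\to\Cor$, and the inclusions $P^\circ\to P$ form a natural transformation.

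Write $h(P)$ for the presheaf represented by $P$. The derived $\infty$-category of additive presheaves on $\lCor$ carries the Day convolution, with $h(P)\otimes h(P')=h(P\times P')$. Let $\cC$ be the full subcategory of complexes that take elementary Nisnevich squares over $\ol X$, with the divisors pulled back, to cartesian squares. Let $a$ be the localization onto $\cC$. These squares are stable under product with a pair, so $\cC$ inherits a tensor product for which $a$ is symmetric monoidal \cite[Proposition 2.2.1.9]{HA}.

\begin{lemma}\label{lem:sheafify}
For a complex $F$ of presheaves on $\lCor$, the complex $(aF)(P)$ is the hypercohomology of the restriction of $F$ to the small Nisnevich site of $\ol X$.
\end{lemma}

\begin{proof}
By the Brown--Gersten theorem for the Nisnevich topology \cite[\S3.1]{MV}, $aF$ computes its own hypercohomology. So we must show that the cone of $F\to aF$ has acyclic stalks. This cone is built by shifts and colimits from the complexes in \ref{M1} with $h$ in place of $\Z_{\tr}$, and it suffices to treat these.

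Let $U\to\ol X'$ be \'etale, let $V$ be an elementary correspondence from $\ol X$ to $U$, and let $V'$ be its image in $\ol X\times\ol X'$. Then $V$ is admissible if and only if $V'$ is. Indeed, a monomial scheme for $V$ is one for $V'$, and if $T$ is one for $V'$, then $T\times_{\ol X\times\ol X'}V$ is one for $V$. So on every pair the complex for $h$ is a direct summand of the complex for $\Z_{\tr}$, and its homology injects. Injectivity passes to stalks, and \ref{M1} concludes.
\end{proof}

From now on $h(P)$ stands for $ah(P)$. Call $F\in\cC$ \emph{local} if $F(P)\to F(P^\circ\times\A^1)$ is an equivalence for all $P$. Composition with $P\mapsto P^\circ$ identifies $\DM$ with the subcategory of local objects; the inverse is restriction to $\Cor$. This subcategory is closed under limits and colimits, since these are computed objectwise. The localization $L\colon\cC\to\cC$ onto it therefore preserves colimits, and $Lh(P)=M(P^\circ)$ by Yoneda. The maps $h(P^\circ\times\A^1)\to h(P)$ remain $L$-equivalences after tensoring with any $h(P')$, so $L$ is compatible with the tensor product.

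\begin{lemma}\label{lem:symbols}
For a pair $P$, the Nisnevich sheaf $j_*\cK_q$ is locally generated by symbols of sections of $j_*\cO^\times$, and $R^ij_*\cK_q=0$ for $i>0$.
\end{lemma}

\begin{proof}
Let $R$ be a henselian local ring of $\ol X$, let $t_1,\dots,t_r$ be equations of the components of $D$ there, and put $U=\Spec R[1/t_1\cdots t_r]$. We compute $H^i(U,\cK_q)$ by induction on $r$. For $r=0$ use \ref{K3}. For $r>0$ let $U'=\Spec R[1/t_1\cdots t_{r-1}]$, and let $Z\subset U'$ be the divisor $t_r=0$. The induction hypothesis applies to $U'$ and $Z$, so \ref{K1} gives the vanishing. A unit on $Z$ is a unit of $R/t_r$ times a Laurent monomial in $t_1,\dots,t_{r-1}$, so it lifts to a unit on $U'$. Hence any $x\in\cK_q(U)$ has the same residue as a sum of symbols $\{t_r,v_2,\dots,v_q\}$ with $v_i\in\cO^\times(U')$. The difference lies in $\cK_q(U')$, which is generated by symbols.
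\end{proof}

By \ref{W1} and Lemma \ref{lem:symbols}, the map $\dlog$ at the generic points sends $\cK_q(P^\circ)$ into $W_m\Omega^q(P)$ for all $m$. We obtain a map of differential graded rings
\begin{equation}\label{eq:dlog}
\dlog\colon\bigoplus_{q\ge0}\cK_q(P^\circ)[-q]\longrightarrow W\Omega^\bullet(P),
\end{equation}
where the source has zero differential. It commutes with morphisms of pairs, as one checks on symbols. To handle correspondences we split them, as in \cite{SV96} and, for differential forms, \cite{LW}.

\begin{lemma}\label{lem:split}
Let $X\in\Sm(k)$. Call $f\colon S\to X$ a \emph{generic cover} if $S\in\Sm(k)$ and $f$ is finite, flat and surjective onto a dense open subset of $X$.
\begin{enumerate}
\item If $X$ is connected and $\beta\in\Cor(X,X')$, there is a generic cover $f$ such that $\beta f$ is a $\Z$-linear combination of morphisms whose graphs lie over the support of $\beta$.
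\item For every generic cover, $f^*\colon W\Omega^q(X)\to W\Omega^q(S)$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), normalize $X$ in a finite normal extension of $k(X)$ containing the function fields of the components of $\beta$, and shrink $X$. The normalization becomes smooth because $k$ is perfect. For (2), by \ref{W1} we may assume that $f$ is finite and surjective and that $X$ is connected. Then $f\circ{}^tf=\deg f$ in $\Cor(X,X)$, and $W\Omega^q(X)$ is torsion free.
\end{proof}

Transfers on log de Rham--Witt forms were obtained in \cite[Theorem 4.4]{Mer} through reciprocity sheaves. The following proof is direct.

\begin{prop}\label{prop:transfers}
Both sides of \eqref{eq:dlog} are complexes of presheaves on $\lCor$. Their external products and the map $\dlog$ commute with admissible correspondences.
\end{prop}

\begin{proof}
On $\Cor$ the transfers exist by \ref{K1} and \ref{W3}. The identities
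\[
d\beta^*=\beta^*d,\qquad \dlog\beta^*=\beta^*\dlog,\qquad(\beta\times\gamma)^*(x\boxtimes y)=\beta^*x\boxtimes\gamma^*y
\]
in $W\Omega^\bullet$ hold when $\beta$ and $\gamma$ are morphisms. By Lemma \ref{lem:split} they hold for all finite correspondences, since a product of generic covers is a generic cover. It remains to show that an admissible elementary correspondence $V$ from $P$ to $P'$ maps $W_m\Omega^q(P')$ into the subgroup $W_m\Omega^q(P)$ of $W_m\Omega^q(P^\circ)$.

This is Nisnevich local on $\ol X$, and an integral scheme finite over a henselian local ring is local. After passing to a Nisnevich neighbourhood of a point and decomposing $V$, we may therefore assume the following. The scheme $\ol X$ is connected and $\ol X'$ is affine. The components of $D$ and $D'$ have global equations $t_i$ and $t'_1,\dots,t'_r$. Finally, $V$ is the image of an integral scheme $T$, finite over $\ol X$, on which $t'_l=v_l\mu_l$ with $v_l\in\cO^\times(T)$ and $\mu_l$ a monomial in the $t_i$.

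Let $\beta$ be the image of $T$ in $\ol X\times\ol X'\times\G_m^r$, the coordinates $z_l$ of $\G_m^r$ being sent to $v_l$. It is a finite correspondence from $\ol X$ to $\ol X'\times\G_m^r$. On it $t'_l=z_l\mu_l$, so it maps birationally onto $V$. For $\omega\in W\Omega^\bullet(\ol X')$ and $J\subset\{1,\dots,r\}$, we have in $W\Omega^\bullet(P^\circ)$
\[
V^*\Bigl(\omega\prod_{l\in J}\dlog t'_l\Bigr)=\sum_{I\subset J}\pm\,\beta^*\Bigl(\omega\prod_{l\in I}\dlog z_l\Bigr)\prod_{l\in J-I}\dlog\mu_l .
\]
Indeed, Lemma \ref{lem:split} reduces this to the case of a morphism with graph over $\beta$, where it is the expansion of $\prod_l(\dlog z_l+\dlog\mu_l)$. The forms $\beta^*(\cdots)$ are regular on $\ol X$. Projecting to $W_m\Omega^\bullet$ and using \ref{W1} for $P'$ and $P$ gives the claim.
\end{proof}

By the proposition, \eqref{eq:dlog} is a map of lax symmetric monoidal functors on $\lCor^{op}$, hence of commutative algebras for the Day convolution. Applying $a$ gives a map of commutative algebras $A\to E$ in $\cC$. By Lemmas \ref{lem:sheafify} and \ref{lem:symbols} and by \ref{W2},
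\[
A(P)=\bigoplus_qR\Gamma(P^\circ,\cK_q)[-q],\qquad E(P)=R\Gamma_{\crys}(P),
\]
with the usual products. In particular $A$ is local, by \ref{K1}.

It follows that $L$ induces a localization of the $\infty$-category of $A$-modules in $\cC$, computed on underlying objects and compatible with $\otimes_A$. We write $u\colon N\to LN$ for its unit. Thus
\begin{equation}\label{eq:local}
\map_A(N'\otimes_ALN,N'')\xrightarrow{\ \sim\ }\map_A(N'\otimes_AN,N'')\qquad\text{if $N''$ is local.}
\end{equation}
The free modules $\fr P=A\otimes h(P)$ generate all $A$-modules under shifts and colimits. They satisfy $\fr P\otimes_A\fr{P'}=\fr{P\times P'}$ and
\begin{equation}\label{eq:free}
\map_A(\fr P,N)=N(P),\qquad L\fr P=L(A\otimes M(P^\circ)).
\end{equation}

\section{Application to log crystalline cohomology}\label{sec:comparison}

This section proves the following comparison.

\begin{thm}\label{thm:comparison}
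For a proper pair $P$, the map $u^*\colon\map_A(L\fr P,E)\to\map_A(\fr P,E)$ is an equivalence.
\end{thm}

The complex $\map_A(N,E)$ is derived $p$-complete for $N=\fr P$ by \ref{W2}, hence for all $N$. So we may replace $E$ by $\ol E=E/p$. By \ref{W2}, $\ol E(P)=R\Gamma(\ol X,\Omega_P^\bullet)$, compatibly with morphisms of pairs, and $A$ acts on it by cup product through $\dlog$.

Until the end of Proposition \ref{prop:proper}, tensor products are over $A$, maps are taken in the homotopy category of $A$-modules, and shifts of maps are not indicated. Let $Y$ be a connected smooth proper scheme of dimension $n$, with diagonal $\Delta$. By \ref{K2}, the class of the diagonal and the hyperplane class are maps
\[
\delta\colon\fr Y\otimes\fr Y\to A[2n],\qquad c\colon\fr{\P^n}\to A[2].
\]
Multiplying the two projections by $\delta$ gives
\[
\pi_1=(1\otimes\delta)(\Delta\otimes1),\quad\pi_2=(\delta\otimes1)(1\otimes\Delta)\colon\quad\fr Y\otimes\fr Y\to\fr Y[2n].
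\]
The next lemma expresses that the projections agree on the support of $\delta$.

\begin{lemma}\label{lem:diagonal}
We have $x\pi_1=x\pi_2$ for $x=u\colon\fr Y\to L\fr Y$, and for every $x\colon\fr Y\to\ol E[\ell]$.
\end{lemma}

\begin{proof}
Put $X=Y\times Y$, with projections $p_1,p_2$ and diagonal $Z$. Let $\fr X_Z$ be the cofiber of $\fr{X-Z}\to\fr X$. The class $\delta$ comes from $\cl(Z)\colon\fr X_Z\to A[2n]$, and $\pi_i$ comes from
\begin{equation}\label{eq:pi}
\fr X_Z\xrightarrow{(p_i,1)}\fr Y\otimes\fr X_Z\xrightarrow{1\otimes\cl(Z)}\fr Y[2n].
\end{equation}
By \ref{M2}, the maps $\fr X_Z\to\fr B_{Z\times\A^1}\leftarrow\fr Q_Z$ are $L$-equivalences. As $A$ is local, $\cl(Z)$ extends to $\fr B_{Z\times\A^1}$. The $p_i$ extend to $B$ through $B\to X$. So the two maps \eqref{eq:pi} extend to $\fr B_{Z\times\A^1}$. They agree on $\fr Q_Z$, because $Q$ maps into $Z$. Hence they agree after composition with $u$.

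For the second assertion, $x$ is a de Rham class on $Y$ and $x\pi_i=p_i^*x\cup\delta$. It suffices to show that $y\cup\delta$ depends only on $\Delta^*y$, for every de Rham class $y$ on $X$. This is the classical projection formula, and we recall its proof. Since $\Omega^q_X$ is locally free, the sheaves $\cH^i_Z(\Omega_X^q)$ vanish for $i\ne n$. Representing $\cl(Z)$ by a Godement cocycle, one sees that cup product with it is the map of complexes
\[
\Omega_X^\bullet\longrightarrow\cH^n_Z(\Omega_X^{\bullet+n})\simeq R\underline\Gamma_Z(\Omega_X^\bullet)[2n]
\]
given by multiplication with the section $\dlog\cl(Z)$ of $\cH^n_Z(\Omega_X^n)$. By \ref{K2} this section is locally the \v Cech class of $\pm\,df_1\cdots df_n/f_1\cdots f_n$, where the $f_i$ are equations of $Z$. It is killed by each $f_i$ and each $df_i$. So the map factors through $\Omega_X^\bullet\to\Delta_*\Omega_Y^\bullet$.
\end{proof}

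Properness enters only through the following lemma.

\begin{lemma}\label{lem:noether}
There are $\alpha\in\Cor(\P^n,Y)$ and maps $\varphi_i\colon\fr Y\to\fr Y[2n-2i]$ such that
\[
\pi_2(\alpha\otimes1)=\sum_{i=0}^nc^i\otimes\varphi_i\qquad\text{and}\qquad\varphi_n=1.
\]
\end{lemma}

\begin{proof}
Chow's lemma gives a birational morphism $Y'\to Y$ with $Y'$ integral and projective. Noether normalization gives a finite surjection $Y'\to\P^n$. The image $V$ of $Y'$ in $\P^n\times Y$ is a finite correspondence from $\P^n$ to $Y$, and $V\to Y$ is birational.

We have $(V\times1)^*\delta=\cl(V)$. Indeed, computed with supports, the left side is $e\cl(V)$ for some integer $e$. Take a generic cover $f$ with $Vf=\sum n_ig_i$. The pullback of $\cl(V)$ along $f\times1$ is the nonzero cycle $\sum n_i\cl(\Gamma_{g_i})$. That of the left side is $\sum n_i(g_i\times1)^*\delta$, which is the same cycle by transversality. So $e=1$.

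By the projective bundle formula for Chow groups, $\cl(V)=\sum c^i\otimes b_i$ with $b_i\in H^{n-i}(Y,\cK_{n-i})$. Pushing forward to $Y$ shows that $b_n=\pm\deg(V/Y)=\pm1$. Now
\[
\pi_2(V\otimes1)=(\cl(V)\otimes1)(1\otimes\Delta)=\sum_i c^i\otimes\bigl((b_i\otimes1)\Delta\bigr),
\]
and we take $\alpha=b_nV$ and $\varphi_i=b_n(b_i\otimes1)\Delta$.
\end{proof}

\begin{prop}\label{prop:proper}
The map $u^*\colon\map_A(L\fr Y,\ol E)\to\map_A(\fr Y,\ol E)$ is an equivalence.
\end{prop}

\begin{proof}
For every $A$-module $N$, the powers of $c$ give an equivalence
\[
\bigoplus_{i=0}^n\map_A(N,\ol E)[-2i]\xrightarrow{\ \sim\ }\map_A(\fr{\P^n}\otimes N,\ol E).
\]
Indeed, both sides turn colimits in $N$ into limits, and for $N=\fr P$ this is the K\"unneth formula. So each $g\colon\fr{\P^n}\otimes N\to\ol E[\ell]$ is uniquely a sum $\sum c^i\otimes g_i$. Put $\int g=g_n$. This operation is natural in $N$.

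Since $A$ is local, \eqref{eq:local} extends $\delta$ to a map $\tilde\delta\colon\fr Y\otimes L\fr Y\to A[2n]$. Define
\[
s\colon\fr{\P^n}\otimes L\fr Y\xrightarrow{\ \Delta\alpha\otimes1\ }\fr Y\otimes\fr Y\otimes L\fr Y\xrightarrow{\ 1\otimes\tilde\delta\ }\fr Y[2n].
\]
We claim that $x\mapsto\int xs$ is inverse to $u^*$ on cohomology groups. By construction $s(1\otimes u)=\pi_1(\alpha\otimes1)$. So for every $x$ as in Lemma \ref{lem:diagonal}, the two lemmas give
\begin{equation}\label{eq:key}
xs(1\otimes u)=\sum_ic^i\otimes x\varphi_i .
\end{equation}
For $x\colon\fr Y\to\ol E[\ell]$ this yields $(\int xs)u=x\varphi_n=x$.

For $x=u$, equation \eqref{eq:key} says that $us$ and $\sum c^i\otimes L\varphi_i$ agree after composition with $1\otimes u$. Their target is local, so they are equal by \eqref{eq:local}. Hence, for every $y\colon L\fr Y\to\ol E[\ell]$,
\[
\int yus=\int\sum_ic^i\otimes(y\circ L\varphi_i)=y\circ L\varphi_n=y.\qedhere
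\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comparison}]
Consider the presheaves on pairs
\[
H'(P)=\map_A(L\fr P,\ol E),\qquad H''(P)=R\Gamma(\ol X,\Omega_P^\bullet),\qquad F=\fib(H'\to H'').
\]
By \eqref{eq:free}, $H'(P)$ is an exact functor of $M(P^\circ)$. We show by induction on $r$ that $F$ vanishes on proper pairs whose divisor is a sum of $r$ smooth divisors, which may be empty or disconnected. The case $r=0$ is Proposition \ref{prop:proper}.

Let $(\ol X,D+Z)$ be a proper pair, where $Z$ is smooth and $D$ is a sum of $r$ smooth divisors. For a presheaf $H$, put
\[
H_Z(\ol X,D)=\fib\bigl(H(\ol X,D)\to H(\ol X,D+Z)\bigr).
\]
Let $\ol B$ be the blow-up of $\ol X\times\P^1$ along $Z\times0$, and let $B_\infty$ be its fiber over $\infty$. The exceptional divisor $Q$ is a $\P^1$-bundle over $Z$, and the strict transform $Z\times\P^1$ meets it transversally in a section, again called $Z$. We keep the letter $D$ for its pullbacks to $\ol B$, $Q$ and $Z$. As $D+Z$ has strict normal crossings, each pullback is a sum of $r$ smooth divisors, and all the divisors below have strict normal crossings. We claim that
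\begin{gather}
H_Z(\ol X,D)\longleftarrow H_{Z\times\P^1}(\ol B,D+B_\infty)\longrightarrow H_Z(Q,D),\label{eq:deform}\\
H(Z,D)\longrightarrow H(Q,D+Z)\label{eq:bundle}
\end{gather}
are equivalences for $H=H'$ and $H=H''$. The maps in \eqref{eq:deform} are the restrictions to the fiber over $1$ and to $Q$.

For $H'$, \eqref{eq:deform} is \ref{M2} for $Z-D\subset\ol X-D$, and \eqref{eq:bundle} holds because $Q-Z$ is a line bundle over $Z$. For $H''$, the residue sequence
\[
0\to\Omega^\bullet_{(\ol X,D)}\to\Omega^\bullet_{(\ol X,D+Z)}\to\Omega^\bullet_{(Z,D)}[-1]\to0
\]
commutes with transversal pullback. It identifies \eqref{eq:deform}, up to a shift, with the restrictions from $(Z,D)\times(\P^1,\infty)$ to the fibers over $1$ and $0$. These are equivalences by the K\"unneth formula. So is \eqref{eq:bundle}, because Zariski locally on $Z$ the pair $(Q,D+Z)$ is $(Z,D)\times(\P^1,\infty)$.

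The claim therefore holds for $H=F$ as well. By induction $F$ vanishes on $(\ol X,D)$, $(Q,D)$ and $(Z,D)$. By \eqref{eq:bundle} it vanishes on $(Q,D+Z)$, so $F_Z(Q,D)=0$. By \eqref{eq:deform} we get $F_Z(\ol X,D)=0$, and hence $F(\ol X,D+Z)=0$.
\end{proof}

\section{The integral \texorpdfstring{$p$}{p}-adic cohomology of motives}

For $M\in\DM\subset\cC$ we define
\[
R\Gamma_p(M)=\map_A\bigl(L(A\otimes M),E\bigr).
\]
This is a module over $E(\Spec k)=W$. The inclusion $\DM\subset\cC$ and the functors $A\otimes-$ and $L$ preserve colimits. Hence so does $R\Gamma_p\colon\DM\to\cD(W)^{op}$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:free}, the unit $u$ induces a map
\[
\rho_P\colon R\Gamma_p(P^\circ)=\map_A(L\fr P,E)\longrightarrow\map_A(\fr P,E)=R\Gamma_{\crys}(P),
\]
natural in $P$. Naturality for $P^\circ\to P$ is the factorization in (1). Part (2) is Theorem \ref{thm:comparison}.

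For (3), the presheaf $X\mapsto R\Gamma_p(X)[1/p]$ on $\Cor$ is $\A^1$-invariant and takes Nisnevich squares to cartesian squares. So it is a $\Q$-linear object of $\DM$. Choose $P_\bullet$ as in \ref{W4}. Then \ref{M3}, part (2) and \ref{W4} give
\[
R\Gamma_p(X)[1/p]\simeq\lim\bigl(R\Gamma_p(P_\bullet^\circ)[1/p]\bigr)\simeq\lim\bigl(R\Gamma_{\crys}(P_\bullet)[1/p]\bigr)\simeq R\Gamma_{\rig}(X/K).
\]
In the last step, inverting $p$ commutes with the totalization because all terms lie in degrees $\ge0$. Each step is compatible with morphisms of hypercovers. By \ref{W4}, the composite is therefore independent of $P_\bullet$ and functorial in $X$.
\end{proof}

\subsection{Finiteness under resolution of singularities}

\begin{nota}\label{nota:RS}
Here resolution of singularities means that every integral $k$-scheme of finite type receives a proper birational morphism from a smooth one, which is an isomorphism over the smooth locus. This is condition (RS1) of \cite{Mer}; condition (RS2) there is not needed.
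\end{nota}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
For a proper pair $P$, the complex $R\Gamma_{\crys}(P)$ is derived $p$-complete, and its reduction $R\Gamma(\ol X,\Omega_P^\bullet)$ is perfect over $k$. So it is perfect over $W$, and Theorem \ref{thm:main}(2) gives the first assertion.

Now assume resolution. Let $\mathcal T\subset\DM$ be the thick subcategory generated by the motives of smooth proper schemes. The functor $R\Gamma_p$ takes perfect values on $\mathcal T$. Moreover $\mathcal T$ is stable under Tate twist, as $M(Y)(1)[2]$ is a summand of $M(Y\times\P^1)$. We show that $M(X)\in\mathcal T$ by induction on $\dim X$. By Nagata's theorem and resolution, $X$ is dense and open in a smooth proper scheme $Y$. Since $k$ is perfect, there are open subsets $X=U_0\subset\dots\subset U_r=Y$ such that each $U_{i+1}-U_i$ is smooth and equidimensional of smaller dimension than $X$. By \ref{M2} and induction, the cofibers of $M(U_i)\to M(U_{i+1})$ lie in $\mathcal T$. Hence so does $M(X)$.
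\end{proof}

\end{document}
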